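\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\OO}{\mathcal O}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\HL}{\mathsf P}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand{\inv}{\mathrm{inv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The Cauchy identity and local Langlands in families]
{The Cauchy identity and the local Langlands correspondence in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
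We give a short proof of the theorem of Helm and Moss that identifies each
factor of the integral Bernstein center of $\GL_n(F)$ with the invariant
functions on a moduli space of representations of $W_F$. It applies to all $n$
and all $\ell\neq p$. The main new point is that a ratio of $L$-factors for
$\GL_n\times\GL_n$ is a Hall--Littlewood Cauchy kernel whose coefficients are
Jacobians of finite complete intersections. This kernel therefore generates the
ring of invariant functions integrally.
\end{abstract}
\maketitle

\section{Introduction}

The {\em Bernstein center} of a $p$-adic group consists of the operators that act
on all of its smooth representations at once and commute with every intertwining
map. For complex representations, Bernstein and Deligne~\cite{BD} identify it with
the ring of regular functions on the variety of supercuspidal supports.

Let $F$ be a $p$-adic field and $k$ an algebraically closed field of
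characteristic $\ell\ne p$. With coefficients in $W(k)$, the center for $\GL_n(F)$
also records congruences between representations. It is a product of rings
$Z_\nu$, indexed by representations $\nu$ of prime-to-$\ell$ inertia. Helm
\cite{H3} attached to each $\nu$ a moduli ring $R_\nu$ of Weil group
representations. He conjectured that local Langlands gives a map $Z_\nu\to R_\nu$
(the ``weak conjecture''), and that this map is an isomorphism onto the invariant
subring $R_\nu^{\inv}$ (the ``strong conjecture''). By~\cite{H2}, these statements
imply the local Langlands correspondence in families of~\cite{EH}.

Helm and Moss~\cite{HM} proved both conjectures by an induction with two steps.
The first passes from the strong conjecture for $n-1$ to the weak conjecture for
$n$. It adapts Henniart's converse theorem~\cite{He1}, using co-Whittaker
modules~\cite{H2} and Rankin--Selberg theory in families~\cite{Mo}; a recent
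application of this method is~\cite{GiK}. The second step passes from the weak
conjecture to the strong one, and is the main theorem of~\cite{H3}. It rests on the
fine structure of $Z_\nu$, obtained from type theory in~\cite{H1}, and on integral
Deligne--Lusztig theory. The inclusion of $R_\nu^{\inv}$ in $Z_\nu$ also follows
from the geometric work of Fargues and Scholze~\cite{FS}.

The purpose of this paper is to prove both conjectures more directly. We keep the
induction, but replace the second step by a computation with symmetric functions.
Regard $Z_\nu$ and $R_\nu^{\inv}$ as rings of functions on the same set of
parameters. The $\gamma$-factor of $\rho\otimes\rho'^\vee$, divided by its leading
term, is a power series $\Lambda$. The $n\times n$ functional equation shows that
its coefficients lie in $Z_\nu\otimes Z_\nu$. We show that $R_\nu^{\inv}$ is
generated by the contractions of these coefficients against integral linear forms
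on $R_\nu^{\inv}$. So if $Z_\nu$ is contained in $R_\nu^{\inv}$, the two are equal.

Section~\ref{sec:rings} introduces the two rings. In section~\ref{sec:whittaker} we
construct Whittaker functions with values in the center. Their existence is due to
Helm~\cite{H2}; here it follows from characteristic zero by Fourier inversion.
Section~\ref{sec:gamma} treats the integrality of $\gamma$-factors.
Section~\ref{sec:descent} is the first step of the induction. Its strategy is that
of~\cite{HM}, but we need the functional equation only once, and only in
characteristic zero. Section~\ref{sec:generators} contains the computation with
$\Lambda$, and section~\ref{sec:langlands} completes the proof.

Section~\ref{sec:generators} has several precedents. The rings $C_m$ used there
appear in~\cite{H3} and~\cite{Sh}. The idea of using a perfect bilinear form to
turn an inclusion of rings into an equality is used for finite groups of Lie type
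in~\cite{BK,H3,LS}. Hall--Littlewood functions indexed by Frobenius orbits are
familiar from Green's theory of the characters of $\GL_n(\mathbb F_q)$
\cite[Ch.~IV]{Mac}.

Besides classical results, we quote two things. One is the setting in which the
conjectures are stated: the idempotents that cut out the $Z_\nu$, and the
construction of the reduced flat rings $R_\nu$. The other is Yasuda's theorem that
Deligne's constant $\epsilon_0$ interpolates in families of Weil group
representations, on which the original proof also depends. We use no result proved
in~\cite{HM} or~\cite{Mo}, no structure theory of $Z_\nu$ (not even finite
generation), and none of the comparison theorems of~\cite{H3}.

\section{Two rings of functions}\label{sec:rings}

Let $q$ be the order of the residue field of $F$, and let $\Kb$ be an algebraic
closure of $W(k)[1/\ell]$. We extend scalars to the discrete valuation ring
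$\OO=W(k)[\sqrt q]$, which equals $W(k)$ if $\ell\neq2$, and return to $W(k)$ in
section~\ref{sec:langlands}. Tensor products of $\OO$-modules are over $\OO$.
Fix $\psi:F\to\OO^\times$ of conductor $\OO_F$. Haar measures give open pro-$p$
subgroups volume in $p^{\mathbb Z}$, and the measure on $F$ is self-dual. As usual,
the complex theory is applied over $\Kb$ by reading zeta integrals as formal
Laurent series.

Let $G_n=\GL_n(F)$, and let $\Omega_n$ be the set of isomorphism classes of
semisimple smooth $n$-dimensional representations of $W_F$ over $\Kb$. Local
Langlands~\cite{HT,He2} identifies $\Omega_n$ with the set of supercuspidal
supports for $G_n$. Let $\pi_\rho$ be the unique irreducible generic representation
with support $\rho$. Its central character $\omega_\rho$ corresponds to $\det\rho$,
its contragredient is $\pi_{\rho^\vee}$, and
$$\gamma(s,\pi_\rho\times\pi_{\rho'},\psi)=\gamma(s,\rho\otimes\rho',\psi).$$

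Let $Z_n$ and $\overline Z_n$ be the centers of the categories of smooth
representations of $G_n$ over $\OO$ and over $\Kb$. Put $H=C_c^\infty(G_n,\OO)$ and
$\overline H=H\otimes\Kb$, with $G_n$ acting by left translation. The two centers
are the rings of endomorphisms of $H$ and of $\overline H$ that commute with left
and right translations. Thus
\begin{equation}\label{eq:center}
Z_n=\{z\in\overline Z_n: zH\subset H\}.
\end{equation}
By~\cite{BD}, an element $z$ of $\overline Z_n$ acts by one scalar $z(\rho)$ on all
irreducible representations with support $\rho$, and these scalars determine $z$.
We therefore regard $z$ as a function on $\Omega_n$. Inversion on $G_n$ shows that
$Z_n$ is stable under $\rho\mapsto\rho^\vee$.

Let $I^{(\ell)}$ be the prime-to-$\ell$ part of the inertia group $I_F$. The
{\em type} of $\rho$ is its restriction to $I^{(\ell)}$. The set $\Omega_\nu$ of
parameters of type $\nu$ is a finite union of Bernstein components. The
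characteristic functions $e_\nu$ of these sets are the primitive idempotents of
$Z_n$ (\cite{Vi,H1}; see \cite[\S10]{H3}). We put $Z_\nu=e_\nu Z_n$, a ring of
functions on $\Omega_\nu$.

We next recall the construction of $R_\nu$ from \cite[\S9]{H3}. By a {\em pair} we
mean two invertible matrices $\Fr,\sigma$ with $\Fr\sigma\Fr^{-1}=\sigma^q$, such
that the eigenvalues of $\sigma$ at geometric points are $\ell$-power roots of
unity. Pairs of rank $m$ are represented by a reduced, flat, finitely generated
$\OO$-algebra $R_{q,m}$.

Choose one $\tau$ from each $W_F$-orbit of irreducible smooth representations of
$I^{(\ell)}$. Its stabilizer is the Weil group of an extension $F_\tau$, with
residue field of order $q_\tau=q^{f_\tau}$. Fix an extension $\tilde\tau$ of $\tau$
to $W_{F_\tau}$, defined over $W(k)$. Fix also an arithmetic Frobenius and a
generator of inertia in $W_{F_\tau}/I^{(\ell)}$; these turn a pair $\rho_\tau$ for
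$q_\tau$ into a representation of this group. If $\tau$ has multiplicity $n_\tau$
in $\nu$, then
\begin{equation}\label{eq:clifford}
R_\nu=\bigotimes_\tau R_{q_\tau,n_\tau},\qquad
\rho_\nu=\bigoplus_\tau\Ind_{W_{F_\tau}}^{W_F}(\tilde\tau\otimes\rho_\tau),
\end{equation}
where the $\rho_\tau$ are the universal pairs. By Clifford theory, the same formula
identifies $\Omega_\nu$ with the set of tuples $(\rho_\tau)$ of semisimple pairs
over $\Kb$, up to isomorphism.

The group $\prod_\tau\GL_{n_\tau}$ acts on $R_\nu$ by conjugation. Write
$B_\nu=R_\nu^{\inv}$ and $B_{q,m}=R_{q,m}^{\GL_m}$. Invariants commute with flat
base change, so $B_\nu=\bigotimes_\tau B_{q_\tau,n_\tau}$. An invariant function has
the same value on a pair and on its semisimplification. Since all these rings are
reduced and flat, $B_\nu$ is a ring of functions on $\Omega_\nu$, and
$B_\nu\otimes B_{\nu'}$ is a ring of functions on $\Omega_\nu\times\Omega_{\nu'}$.
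For the same reason, an element of $R_\nu\otimes R_{\nu'}$ lies in
$B_\nu\otimes B_{\nu'}$ as soon as its values on $\Kb$-points are invariant under
conjugation.

Our goal is to show that $Z_\nu=B_\nu$.

\section{Whittaker functions with values in the center}\label{sec:whittaker}

Let $U_n$ be the upper unipotent subgroup of $G_n$, with generic character $\psi$.
Let $P_n$ be the mirabolic subgroup, and put $\CS=\cInd_{U_n}^{P_n}\psi$, with
coefficients in $\OO$. For a smooth $\OO[P_n]$-module $V$, let $v\mapsto\bar v$ be
the projection to the $(U_n,\psi)$-coinvariants $V^{(n)}$.

We need two standard facts. First, the bottom step of the Bernstein--Zelevinsky
filtration is a $P_n$-equivariant map, natural in $V$,
$$\iota:\CS\otimes V^{(n)}\to V,\qquad\text{with}\quad
\overline{\iota(\phi\otimes t)}=\phi(1)t.$$
See \cite[\S3]{BZ}, and \cite[\S3.1]{EH} for these coefficients. Second, over
$\Kb$, each Bernstein component of $\cInd_{U_n}^{G_n}\psi^{-1}$ is finitely
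generated, and the endomorphism ring of this representation is $\overline Z_n$
\cite[Theorems 4.2 and 4.3]{BH}. Note that the map
$f\mapsto\int_{U_n}f(u\,\cdot)\psi(u)\,du$ identifies $\overline H^{(n)}$, under
right translation, with this representation.

\begin{lemma}\label{lem:fourier}
Let $D$ be an $\OO$-module and $f\in C_c^\infty(P_n,D)$. If
$\int_{U_n}f(aub)\psi(u)\,du=0$ for all $a,b\in P_n$, then $f=0$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $N\cong F^{n-1}$ be the
unipotent radical of $P_n$. Then $U_n=U_{n-1}N$, and $P_{n-1}$ fixes $\psi|_N$.
Hence for fixed $a,b$ the function $y\mapsto\int_Nf(ayub)\psi(u)\,du$ on $P_{n-1}$
satisfies the hypothesis for $n-1$, and vanishes. Take $y=1$, and replace $(a,b)$ by
$(ah^{-1},h)$ with $h\in G_{n-1}$. We find that the Fourier transform of
$u\mapsto f(au)$ vanishes at every nontrivial character of $N$. It is locally
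constant, so it vanishes everywhere. Thus $f(a)=0$.
\end{proof}

\begin{prop}\label{prop:whittaker}
There are functions $W_\phi:G_n\to Z_\nu$, depending linearly on $\phi\in\CS$, with
the following properties.
\begin{enumerate}
\item For $\rho\in\Omega_\nu$, the function $W_{\phi,\rho}(g)=W_\phi(g)(\rho)$ lies
in the Whittaker model $\CW(\pi_\rho,\psi)$.
\item For $a\in P_n$ we have $W_\phi(a)=\phi(a)$ and $W_\phi(ga)=W_{a\phi}(g)$.
\item Each $W_\phi$ is right invariant under an open subgroup of $G_n$.
\item If $\phi(1)=1$, the values of $W_\phi$ span $Z_\nu$ over $\OO$.
\end{enumerate}
\end{prop}
\begin{proof}
The formula $t\mapsto\overline{g\,\iota(\phi\otimes t)}$ defines an endomorphism of
$V^{(n)}$, natural in the smooth $\OO[G_n]$-module $V$. For $V=\overline H$ it
commutes with right translation, so it is the action of a unique
$z\in\overline Z_n$. By naturality, $z$ preserves the image of $H^{(n)}$ in
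$\overline H^{(n)}$. Applying this to the left translates of $f\in H$ gives
$$\int_{U_n}(zf)(aub)\psi(u)\,du\in\OO\qquad(a,b\in G_n).$$
Lemma~\ref{lem:fourier}, applied with $D=\Kb/\OO$ on each coset $aP_n$, shows that
$zf\in H$. So $z\in Z_n$ by~\eqref{eq:center}, and we set $W_\phi(g)=e_\nu z$.

Since $\pi_\rho$ is a quotient of $\overline H$, our endomorphism acts on the line
$\pi_\rho^{(n)}$ by $z(\rho)$. This gives (1), and (2) follows from the properties
of $\iota$.

The map $t\mapsto\iota(\phi\otimes t)$ from $e_\nu\overline H^{(n)}$ to
$\overline H$ commutes with right translation, and its source is finitely
generated. Its image is therefore fixed on the left by an open pro-$p$ subgroup $K$.
This gives (3).

Finally, let $z\in Z_\nu$, and let $e_K\in H$ be the idempotent of $K$. Write
$ze_K=\sum_ic_ig_ie_K$, a finite sum with $c_i\in\OO$. Then $z$ acts as
$\sum_ic_ig_i$ on all $K$-fixed vectors, and in particular on each $W_{\phi,\rho}$.
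Hence $z=zW_\phi(1)=\sum_ic_iW_\phi(g_i)$.
\end{proof}

\section{Zeta integrals and integrality of $\gamma$-factors}\label{sec:gamma}

Put $Y=q^{s-1}$. For a semisimple smooth representation $V$ of $W_F$, and $\Fr$ an
arithmetic Frobenius, set
$$\Lambda(V,Y)=\frac{\det(1-qY\Fr\mid V^{I_F})}{\det(1-Y\Fr\mid V^{I_F})}.$$
Let $\epsilon_0(V)=\epsilon(V,\psi)\det(-\Fr^{-1}\mid V^{I_F})$ be Deligne's
modified constant. Let $\Sw(V)$ and $a(V)$ be the Swan and Artin conductors. The
definition $\gamma(s,V,\psi)=\epsilon(s,V,\psi)L(1-s,V^\vee)/L(s,V)$ and the
formulas of \cite[3.4]{Ta} give
\begin{align}
\gamma(s,V,\psi)&=\epsilon_0(V)\,(qY)^{-\Sw(V)-\dim V}\Lambda(V,Y),
\label{eq:gamma}\\
\epsilon_0(V)\,\epsilon_0(V^\vee)&=\pm q^{a(V)}.\label{eq:dual}
\end{align}
Taking $V=\rho\otimes\rho'^\vee$, we regard $\gamma$, $\epsilon_0$ and $\Lambda$ as
functions of $(\rho,\rho')\in\Omega_\nu\times\Omega_{\nu'}$. The Swan conductor is
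constant on this set. We always expand $\gamma$ and $\Lambda$ as Laurent series in
$Y$.

For a semisimple pair $M$, define $\Lambda_q(M,Y)$ by the same formula as
$\Lambda(V,Y)$, with $M^\sigma$ in place of $V^{I_F}$. By~\eqref{eq:clifford}, the
$I^{(\ell)}$-invariants of $\rho\otimes\rho'^\vee$ are
$\bigoplus_\tau\Ind_{W_{F_\tau}}^{W_F}(\rho_\tau\otimes\rho_\tau'^\vee)$. Since
$L$-factors are inductive,
\begin{equation}\label{eq:product}
\Lambda(\rho\otimes\rho'^\vee,Y)=
\prod_\tau\Lambda_{q_\tau}(\rho_\tau\otimes\rho_\tau'^\vee,Y^{f_\tau}).
\end{equation}
Following an idea of~\cite{HMg}, we can remove the invariants from the formula:
\begin{equation}\label{eq:det}
\Lambda_q(M,Y)=
\frac{\det\bigl(1-Y(1+\sigma+\dots+\sigma^{q-1})\Fr\mid M\bigr)}
{\det(1-Y\Fr\mid M)}.
\end{equation}
Indeed, $M=M^\sigma\oplus(\sigma-1)M$. The operator
$(1+\dots+\sigma^{q-1})\Fr$ equals $q\Fr$ on the first summand, and
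$(\sigma-1)^{-1}\Fr(\sigma-1)$ on the second. The right side of~\eqref{eq:det}
makes sense for a pair over any ring, and over $\Kb$ it depends only on the
semisimplification.

For $\epsilon_0$ we quote the following result. It is due to Yasuda for complete
local rings, and is stated in this form by Helm and Moss.

\begin{thm}[{\cite{Ya}; \cite[Proposition 5.2]{HMg}}]\label{thm:yasuda}
Let $V$ be an $\ell$-adically continuous representation of $W_F$ on a finite free
module over a Noetherian $W(k)$-algebra $R$. There is a unit of $R$ whose value at
each $\Kb$-point $x$ is $\epsilon_0(V_x^{\mathrm{ss}})$.
\end{thm}

This applies to $\rho_\nu\otimes\rho_{\nu'}^\vee$ over $R_\nu\otimes R_{\nu'}$.
Together with \eqref{eq:gamma}, \eqref{eq:product} and~\eqref{eq:det}, it gives:

\begin{cor}\label{cor:galois}
For all types $\nu,\nu'$, the coefficients of $\gamma$ lie in
$B_\nu\otimes B_{\nu'}$.
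\end{cor}

We now turn to $G_n$. For a Whittaker function $W$, put
$\tilde W(g)=W(w_n{}^tg^{-1})$, where $w_n$ is the antidiagonal permutation matrix.
Let $\eta=(0,\dots,0,1)\in F^n$.

\begin{thm}[{\cite[Theorem 2.7]{JPSS2}}]\label{thm:jpss}
Let $\pi$ and $\pi'$ be irreducible generic representations of $G_n$ and $G_m$, and
let $W\in\CW(\pi,\psi)$ and $W'\in\CW(\pi',\psi^{-1})$. Put
$c=\omega_{\pi'}(-1)^{n-1}\gamma(s,\pi\times\pi',\psi)$. If $m=n$ and
$\Phi\in C_c^\infty(F^n)$, then
$$\int\tilde W(g)\tilde W'(g)\hat\Phi(\eta g)|\det g|^{1-s}dg
=c\int W(g)W'(g)\Phi(\eta g)|\det g|^sdg.$$
If $m=n-1$, then
$$\int W\begin{pmatrix}0&1\\g&0\end{pmatrix}W'(g)|\det g|^{s-\frac12}dg
=c\int W\begin{pmatrix}g&0\\0&1\end{pmatrix}W'(g)|\det g|^{s-\frac12}dg.$$
The integrals are over $U_m\backslash G_m$, and these are identities of rational
functions.
\end{thm}

In the second identity we have substituted $g\mapsto w_{n-1}{}^tg^{-1}$ in the usual
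left side. Recall that a Whittaker function fixed by an open subgroup $K$ vanishes
on $U_n\,\mathrm{diag}(t_i)\GL_n(\OO_F)$ unless all $|t_i/t_{i+1}|$ lie below a
bound depending only on $K$. It follows that each left side is a Laurent series in
$Y$. Each of its coefficients is an integral over a compact set that can be chosen
in terms of $K$ and $\Phi$ alone.

\begin{prop}\label{prop:kernel}
On $\Omega_\nu\times\Omega_\nu$, the coefficients of $\Lambda$ lie in
$Z_\nu\otimes Z_\nu$. That is, they are finite sums of functions $z(\rho)z'(\rho')$
with $z,z'\in Z_\nu$.
\end{prop}
\begin{proof}
Let $K_1$ be the first principal congruence subgroup of $G_n$. Let $\phi\in\CS$ be
supported on $U_n(P_n\cap K_1)$ and equal to $1$ on $P_n\cap K_1$, and let $\phi'$
be its analogue for $\psi^{-1}$. Put $W=W_\phi$. Proposition~\ref{prop:whittaker}
for $\psi^{-1}$ and $\nu^\vee$ gives a function $W':G_n\to Z_\nu$ that extends
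$\phi'$ and specializes at $\rho'$ to an element of
$\CW(\pi_{\rho'}^\vee,\psi^{-1})$. Choose a principal congruence subgroup
$K\subset K_1$ fixing $W$ and $W'$, and let $\Phi$ be the characteristic function of
$\eta K$.

In the first functional equation, the integral on the right is then the volume of
$U_n\backslash U_n(P_n\cap K_1)K$, a power of $p$. Each coefficient on the left is a
finite $\OO$-linear combination of elements $\tilde W(g)\otimes\tilde W'(g)$. The
sign $\omega_{\rho'}(-1)$ lies in $Z_\nu$. So the coefficients of $\gamma$ lie in
$Z_\nu\otimes Z_\nu$, and by~\eqref{eq:gamma} so does $\epsilon_0$.

It remains to see that $\epsilon_0$ is a unit in this ring. By~\eqref{eq:dual}, the
element $u(\rho,\rho')=\epsilon_0(\rho,\rho')\epsilon_0(\rho',\rho)$ takes finitely
many values, all in $\OO^\times$. It therefore satisfies a polynomial over $\OO$
with unit constant term, and $u^{-1}\in\OO[u]$.
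\end{proof}

\section{Descent from the open cell}\label{sec:descent}

In the spirit of Gelfand and Kazhdan~\cite{GK}, we read the second functional
equation as a formula for a Whittaker function on the open cell, in which the
$\gamma$-factor acts through the center of $G_{n-1}$. Write
$\langle\xi,W'\rangle=\int_{U_{n-1}\backslash G_{n-1}}\xi W'$ for
$\xi\in\cInd_{U_{n-1}}^{G_{n-1}}\psi$ over $\Kb$ and
$W'\in\CW(\pi_{\rho'}^\vee,\psi^{-1})$. This pairing is invariant, so
\begin{equation}\label{eq:adjoint}
\langle z\xi,W'\rangle=z(\rho')\langle\xi,W'\rangle
\qquad(z\in\overline Z_{n-1}).
\end{equation}
By \cite[Lemme 3.2]{JPSS1}, if $\langle\xi,W'\rangle=0$ for all $\rho'$ and $W'$,
then $\xi=0$.

\begin{prop}\label{prop:descent}
Let $\nu$ have dimension $n$. Suppose that $n=1$, or that $Z_{\nu'}=B_{\nu'}$ for
all types $\nu'$ of dimension $n-1$. Then $Z_\nu\subset B_\nu$.
\end{prop}
\begin{proof}
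By Proposition~\ref{prop:whittaker}(4), it suffices to show that every $W_\phi$
takes values in $B_\nu$. For $t\in F^\times$, the function
$\rho\mapsto\omega_\rho(t)$ is a value of $\det\rho_\nu$, and so lies in $B_\nu$.
This settles the case $n=1$.

Let $n\ge2$, and put
$w=\left(\begin{smallmatrix}0&1\\1_{n-1}&0\end{smallmatrix}\right)$. We first show
that $W_\phi(w)\in B_\nu$. By linearity we may assume that $\phi$ is supported where
$\val\det=j$. We regard $\phi$, by restriction, as an element of
$\cInd_{U_{n-1}}^{G_{n-1}}\psi$. For $g\in G_{n-1}$, let $\xi_\rho(g)$ be
$W_{\phi,\rho}\left(\begin{smallmatrix}0&1\\g&0\end{smallmatrix}\right)$ if
$\val\det g=0$, and zero otherwise. This function has compact support modulo
$U_{n-1}$. Let $\gamma_j$ be the coefficient of $Y^j$ in $\gamma$. Comparing constant
terms in the second functional equation gives
$$\langle\xi_\rho,W'\rangle=
q^{-j/2}\omega_{\rho'}(-1)^{n-1}\gamma_j(\rho,\rho')\,\langle\phi,W'\rangle.$$

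On each $\Omega_\nu\times\Omega_{\nu'}$, the factor in front of
$\langle\phi,W'\rangle$ lies in $B_\nu\otimes B_{\nu'}=B_\nu\otimes Z_{\nu'}$, by
Corollary~\ref{cor:galois}. Only finitely many $\nu'$ have $e_{\nu'}\phi\ne0$.
By~\eqref{eq:adjoint}, there are thus finitely many $b_i\in B_\nu$ and
$z_i\in Z_{n-1}$ such that the right side is
$\sum_ib_i(\rho)\langle z_i\phi,W'\rangle$ for all $\rho$, $\rho'$ and $W'$. Hence
$\xi_\rho=\sum_ib_i(\rho)z_i\phi$. The functions $z_i\phi$ are $\OO$-valued, so
$$W_\phi(w)=\sum_i(z_i\phi)(1)\,b_i\in B_\nu.$$

For $t\in F^\times$, $u\in U_n$ and $a\in P_n$ we have
$W_{\phi,\rho}(tuwa)=\omega_\rho(t)\psi(u)W_{a\phi,\rho}(w)$. So every $W_\phi$ is
$B_\nu$-valued on $F^\times U_nwP_n$. This is the set of matrices whose lower left
$(n-1)\times(n-1)$ block is invertible, and it is dense in $G_n$. Since $W_\phi$ is
locally constant by Proposition~\ref{prop:whittaker}(3), it is $B_\nu$-valued
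everywhere.
\end{proof}

\section{Generators for the ring of invariants}\label{sec:generators}

This section makes no use of the representation theory of $G_n$. Fix a power $q$ of
$p$ and an integer $m\ge1$, and write $B=B_{q,m}$.

Let $o$ run over the orbits of $\zeta\mapsto\zeta^q$ on the $\ell$-power roots of
unity in $\Kb$. The irreducible pairs over $\Kb$ are the pairs $M(o,x)$ of rank
$|o|$ in which $\sigma$ has the elements of $o$ as eigenvalues, $\Fr$ permutes the
eigenlines cyclically, and $\det\Fr=x$. Let $\Sigma_m$ be the finite set of tuples
$r=(r_o)$ of nonnegative integers with $\sum_o|o|r_o=m$. Semisimple pairs of rank
$m$ fall into the families
$$\Omega(r)=\Bigl\{\bigoplus_o\bigoplus_{j=1}^{r_o}M(o,x_{o,j})\Bigr\},
\qquad r\in\Sigma_m.$$
Let $\CA$ be the $\Kb$-algebra of functions that are given on each $\Omega(r)$ by a
Laurent polynomial, symmetric in each set of variables $x_o=(x_{o,j})_j$. Then
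$B\subset\CA$. Scaling $\Fr$ grades both rings, with $\deg x_{o,j}=|o|$.

Call an element of $\CA$ {\em positive} if on each $\Omega(r)$ it is a polynomial
divisible by all the variables. The unit $\delta=\det\Fr=\prod x_{o,j}$ of $B$ is
positive, and every element becomes positive on multiplication by a power of
$\delta$.

The involution $(\Fr,\sigma)\mapsto({}^t\Fr^{-1},{}^t\sigma)$ of pairs, written $*$,
takes $M(o,x)$ to $M(o,x^{-1})$. It induces an involution of $B$ with
$\delta^*=\delta^{-1}$. Define
$$\kappa(M,M')=\Lambda_q\bigl(M\otimes(M'^*)^\vee,Y\bigr)
=\sum_{d\ge0}\kappa_d(M,M')Y^d.$$
By~\eqref{eq:det}, each $\kappa_d$ lies in $B\otimes B$. The $\sigma$-invariants of
$M(o,x)\otimes M(o',1/x')^\vee$ vanish unless $o=o'$. In that case they consist of
$|o|$ lines, permuted cyclically by $\Fr$, with $\Fr^{|o|}=xx'$. Hence
\begin{equation}\label{eq:kappa}
\kappa=\prod_o\prod_{j,j'}
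\frac{1-q^{|o|}Y^{|o|}x_{o,j}x'_{o,j'}}{1-Y^{|o|}x_{o,j}x'_{o,j'}}.
\end{equation}
In particular $\kappa$ is symmetric, and $\kappa_d$ has bidegree $(d,d)$. We will
show that every positive element of $B$ can be extracted from $\kappa$.

We begin with an integral structure on the functions on $\Sigma_m$. Let
$E_1,\dots,E_m$ be the elementary symmetric polynomials in $m$ variables, and let
$E_i^{(q)}\in\OO[E_1,\dots,E_m]$ be those of the $q$th powers of the variables.
Consider
$$\OO[E_1,\dots,E_m]/(E_1-E_1^{(q)},\dots,E_m-E_m^{(q)}).$$
The ring $\OO[E]$ has finitely many homogeneous generators as a module over
$\OO[E^{(q)}]$, and by induction on the degree they span this quotient over $\OO$.
The quotient is thus a finite complete intersection, and so is free over $\OO$. Put
$f(T)=T^m-E_1T^{m-1}+\dots\pm E_m$, and let $C_m$ be the local factor of the
quotient at which $f$ reduces to $(T-1)^m$. Its $\Kb$-points are the elements of
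$\Sigma_m$: at the point $r$, each $\zeta\in o$ is a root of $f$ of multiplicity
$r_o$. We put $C_0=\OO$.

\begin{lemma}\label{lem:jacobian}
The ring $C_m$ is reduced, and has $\OO$-bases $(a_h)$ and $(a_h')$ such that
$$\sum_ha_h(r)a'_h(r')=\begin{cases}J(r)&\text{if }r=r',\\0&\text{otherwise,}
\end{cases}\qquad\text{where}\quad J(r)=\prod_o\prod_{j=1}^{r_o}(1-q^{j|o|}).$$
\end{lemma}
\begin{proof}
The Jacobian of the defining equations at $r$ is $\det(1-dQ)$, where $Q$ is the map
$E\mapsto E^{(q)}$. As $r$ is a fixed point of $Q$, we may compute this in any formal
coordinates at $r$. For $\zeta\in o$ and $1\le j\le r_o$, let $u_{\zeta,j}$ be the
sum of $\log(T/\zeta)^j$ over the roots $T$ of $f$ near $\zeta$. These are formal
coordinates, and $Q^*u_{\zeta^q,j}=q^ju_{\zeta,j}$. So the Jacobian is $J(r)$. It is
nonzero, and therefore $C_m$ is reduced.

By a theorem of Tate \cite[Appendix]{MR}, a finite free algebra
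$\OO[X_1,\dots,X_m]/(g_1,\dots,g_m)$ with Jacobian $J$ has a linear form $t$ such
that $(a,a')\mapsto t(aa')$ is a perfect pairing and $t(Ja)$ is the trace of $a$.
This passes to direct factors. Hence $\sum_ra(r)a'(r)/J(r)$ is a perfect
$\OO$-valued pairing on $C_m$, and we take dual bases for it.
\end{proof}

The same numbers $J(r)$ occur in the theory of Hall--Littlewood polynomials
$\HL_\mu(x;t)$. We need three facts from \cite[III.2 and III (4.4)]{Mac}. First,
$\HL_\mu$ is the monomial symmetric polynomial of $\mu$ plus a
$\mathbb Z[t]$-combination of those of smaller partitions in the dominance order. (It
is zero if $\mu$ has more nonzero parts than there are variables.) Second,
multiplication by the product of the variables adds $1$ to each part of $\mu$, zero
parts included. Third, there is the Cauchy identity
\begin{equation}\label{eq:cauchy}
\prod_{j,j'}\frac{1-tx_jx'_{j'}}{1-x_jx'_{j'}}=
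\sum_\mu\Bigl(\prod_{i\ge1}\prod_{j=1}^{m_i(\mu)}(1-t^j)\Bigr)
\HL_\mu(x;t)\HL_\mu(x';t),
\end{equation}
where $m_i(\mu)$ is the multiplicity of $i$ in $\mu$.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_m\ge0)$, and let $m_i$ be the multiplicity
of $i\ge0$ in $\lambda$. Put $|\lambda|=\sum\lambda_j$ and
$\|\lambda\|=\sum\lambda_j^2$, and set
$$\Sigma_\lambda=\prod_{i\ge0}\Sigma_{m_i},\qquad
C_\lambda=\bigotimes_{i\ge0}C_{m_i},\qquad
C_\lambda^+=\bigotimes_{i\ge1}C_{m_i}\subset C_\lambda.$$
For $\br=(r^{(i)})_i\in\Sigma_\lambda$, let $\mu_o$ be the partition in which $i$
occurs $r_o^{(i)}$ times. Let $\HL_\br\in\CA$ be the function equal to
$\prod_o\HL_{\mu_o}(x_o;q^{|o|})$ on $\Omega(\sum_ir^{(i)})$ and to zero elsewhere.
The $\HL_\br$ with $\lambda_m\ge1$ form a basis of the space of positive elements of
$\CA$. For a function $a$ on $\Sigma_\lambda$, put
$$\HL_\lambda[a]=\sum_{\br\in\Sigma_\lambda}a(\br)\HL_\br.$$

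\begin{lemma}\label{lem:expand}
There are $\OO$-bases $(a_{\lambda,h})_h$ and $(a'_{\lambda,h})_h$ of $C_\lambda^+$
such that
$$\kappa_d=\sum_{|\lambda|=d}\sum_h
\HL_\lambda[a_{\lambda,h}]\otimes\HL_\lambda[a'_{\lambda,h}].$$
\end{lemma}
\begin{proof}
Apply~\eqref{eq:cauchy} with $t=q^{|o|}$ to the factor of~\eqref{eq:kappa} indexed by
$o$. A tuple of partitions $(\mu_o)$ amounts to the data $r^{(i)}_o=m_i(\mu_o)$ for
$i\ge1$, and its coefficient is $\prod_{i\ge1}J(r^{(i)})$. Thus
$$\kappa_d=\sum_{|\lambda|=d}\ \sum_{\br,\br'}
\Bigl(\prod_{i\ge1}J(r^{(i)})\Bigr)\HL_\br\otimes\HL_{\br'},$$
where $\br,\br'\in\Sigma_\lambda$ are required to agree in all components $i\ge1$.
Now take tensor products of the bases of Lemma~\ref{lem:jacobian}.
\end{proof}

We do not yet know that the $\HL_\lambda[a]$ lie in $B$. To isolate them, we
construct integral ``leading coefficient'' maps.

\begin{lemma}\label{lem:leading}
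For each $\lambda$ there is a $\Kb$-linear map $c_\lambda$ from $\CA$ to the
functions on $\Sigma_\lambda$ such that:
\begin{enumerate}
\item $c_\lambda(B)\subset C_\lambda$;
\item $c_\lambda(\HL_\lambda[a])=a$ for all $a$;
\item $c_\lambda(\HL_\mu[a])=0$ for all $a$, if $\mu\ne\lambda$ and
$\|\mu\|\le\|\lambda\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the free $C_m$-module $C_m[T]/(f)$, let $\sigma_m$ be multiplication by $T$. The
characteristic polynomial of $\sigma_m^q$ is again $f$, so $f(T^q)=0$. Hence
$T\mapsto T^q$ defines a $C_m$-algebra endomorphism $\varphi_m$, and
$\varphi_m\sigma_m=\sigma_m^q\varphi_m$. On $k[T]/(T-1)^m$ this endomorphism is
triangular with diagonal $1,q,\dots,q^{m-1}$. So $\det\varphi_m$ is a unit, and
$(\varphi_m,\sigma_m)$ is a pair over $C_m$.

Introduce a variable $y_i$ for each $i$ with $m_i>0$, and consider the pair
$\bigoplus_i(y_i\varphi_{m_i},\sigma_{m_i})$ over $C_\lambda[y_i^{\pm1}]$. At
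$\br\in\Sigma_\lambda$, the semisimplification of its $i$th summand lies in
$\Omega(r^{(i)})$. Call the coordinates $x_{o,j}$ of this summand the $i$th
{\em packet}. Each of them is a constant multiple of $y_i^{|o|}$, and their product
is $y_i^{m_i}\det\varphi_{m_i}(r^{(i)})$.

Define $c_\lambda(b)$ by evaluating $b$ on this pair, taking the coefficient of
$\prod_iy_i^{im_i}$, and dividing by the unit $\prod_i(\det\varphi_{m_i})^i$. Then
(1) holds, because the pair is defined over $C_\lambda[y_i^{\pm1}]$.

Say that the monomial $\prod x_{o,j}^{\alpha_{o,j}}$ has {\em height}
$\sum|o|\alpha_{o,j}^2$. It contributes to $c_\lambda$ at $\br$ only if, for each
$i$, the sum of $|o|\alpha_{o,j}$ over the $i$th packet is $im_i$. The sum of $|o|$
over that packet is $m_i$. By the Cauchy--Schwarz inequality, the height is then at
least $\sum_ii^2m_i=\|\lambda\|$. Equality holds only for the monomial that has
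exponent $i$ throughout the $i$th packet for every $i$, and this monomial
contributes $1$.

For $\br'\in\Sigma_\mu$, the function $\HL_{\br'}$ is the sum of one permutation
orbit of monomials of height $\|\mu\|$ and of terms of smaller height. That orbit
contains the monomial just described exactly when $\mu=\lambda$ and $\br'=\br$. This
proves (2) and (3).
\end{proof}

\begin{thm}\label{thm:generate}
Let $b\in B$ be positive and homogeneous of degree $d$. Then there is an
$\OO$-linear map $\theta:B\to\OO$ such that $(1\otimes\theta)\kappa=bY^d$.
\end{thm}
\begin{proof}
As $\theta$ varies, the elements $(1\otimes\theta)\kappa_d$ form an $\OO$-submodule
$S$ of $B$. It suffices to show that $b\in S$, since we may then compose $\theta$
with the projection to degree $d$.

We claim that $\HL_\lambda[C_\lambda^+]\subset S$ whenever $|\lambda|=d$, and argue
by descending induction on $\|\lambda\|$. Fix $h$. The submodule $C_\lambda^+$ is a
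direct summand of $C_\lambda$, so there is a linear form $\beta:C_\lambda\to\OO$ that
is $1$ on $a'_{\lambda,h}$ and $0$ on the other $a'_{\lambda,h'}$. Take
$\theta=\beta\circ c_\lambda$. Lemmas~\ref{lem:expand} and~\ref{lem:leading} give
$$(1\otimes\theta)\kappa_d=\HL_\lambda[a_{\lambda,h}]+
\sum_{\substack{|\mu|=d\\ \|\mu\|>\|\lambda\|}}\sum_{h'}
\theta\bigl(\HL_\mu[a'_{\mu,h'}]\bigr)\,\HL_\mu[a_{\mu,h'}].$$
By induction, both $\HL_\mu[a_{\mu,h'}]$ and $\HL_\mu[a'_{\mu,h'}]$ lie in $S$. In
particular the latter lies in $B$, so $\theta$ takes it into $\OO$. The double sum
therefore lies in $S$, and so does $\HL_\lambda[a_{\lambda,h}]$. This proves the
claim.

Now write $b=\sum_\lambda\HL_\lambda[b_\lambda]$, where $|\lambda|=d$ and
$\lambda_m\ge1$. For such $\lambda$ we have $C_\lambda=C_\lambda^+$. Among those with
$b_\lambda\ne0$, choose one with $\|\lambda\|$ maximal. Then
$b_\lambda=c_\lambda(b)\in C_\lambda^+$, so $\HL_\lambda[b_\lambda]\in S$. Subtract
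this term from $b$ and repeat.
\end{proof}

The proof also gives an explicit description of $B$. Extend the definitions to all
$\lambda_1\ge\dots\ge\lambda_m$ in $\mathbb Z^m$ by the rule
$\HL_{\lambda-(1,\dots,1)}[a]=\delta^{-1}\HL_\lambda[a]$. Then
\begin{equation}\label{eq:basis}
B_{q,m}=\bigoplus_\lambda\HL_\lambda[C_\lambda].
\end{equation}

\section{The correspondence in families}\label{sec:langlands}

We can now prove the weak and strong conjectures together. In the following
statement, $Z_\nu$ and $R_\nu$ have coefficients in $W(k)$. If $\sqrt q\notin W(k)$,
local Langlands is taken in its rational normalization, which differs from the one
above by the twist $|\det|^{(1-n)/2}$. Otherwise either normalization may be used.

\begin{thm}[Helm--Moss]\label{thm:main}
For every $n$ and every type $\nu$ of dimension $n$, there is a unique map
$\mathbb L_\nu:Z_\nu\to R_\nu$ with the following property: for each
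$x:R_\nu\to\Kb$, the ring $Z_\nu$ acts through $x\circ\mathbb L_\nu$ on the
representation that corresponds to $\rho_{\nu,x}$ under local Langlands. This map is
an isomorphism of $Z_\nu$ onto $R_\nu^{\inv}$.
\end{thm}
\begin{proof}
We first work over $\OO$, and show that $Z_\nu=B_\nu$ by induction on $n$.
Proposition~\ref{prop:descent} gives $Z_\nu\subset B_\nu$.

For each $\tau$ occurring in $\nu$, let $b_\tau\in B_{q_\tau,n_\tau}$ be positive and
homogeneous of degree $d_\tau$, and choose $\theta_\tau$ as in
Theorem~\ref{thm:generate}. Put $b=\bigotimes b_\tau$,
$\theta=\bigotimes\theta_\tau$ and $d=\sum f_\tau d_\tau$, and let $*$ act on
$B_\nu$ factor by factor. By~\eqref{eq:product} and the symmetry of $\kappa$,
$$\bigl(1\otimes(\theta\circ *)\bigr)\Lambda=b\,Y^d,\qquad
(\theta\otimes1)\Lambda=b^*Y^d.$$
The coefficients of $\Lambda$ lie in $Z_\nu\otimes Z_\nu$ by
Proposition~\ref{prop:kernel}. The forms $\theta$ and $\theta\circ*$ are $\OO$-valued
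on $Z_\nu$, because $Z_\nu\subset B_\nu$. So $b$ and $b^*$ lie in $Z_\nu$. In
particular $Z_\nu$ contains $\Delta=\bigotimes\delta_\tau$ and
$\Delta^*=\Delta^{-1}$. The elements $\Delta^{-j}b$ span $B_\nu$, so $Z_\nu=B_\nu$.

The representation corresponding to $\rho_{\nu,x}$ has supercuspidal support
$\rho_{\nu,x}^{\mathrm{ss}}$. Hence the inclusion $Z_\nu=B_\nu\subset R_\nu$ has the
required property. It is the only such map, as $R_\nu$ is reduced and flat.

Twisting by an unramified $\OO^\times$-valued character preserves $Z_\nu$, so over
$\OO$ the theorem holds in both normalizations. Suppose finally that $\OO\ne W(k)$.
The formation of $Z_\nu$ and of $R_\nu^{\inv}$ commutes with this finite free
extension. The rational normalization commutes with automorphisms of
$\Kb$~\cite{He3}. By uniqueness, $\mathbb L_\nu$ then commutes with the nontrivial
automorphism of $\OO$ over $W(k)$, and we take invariants.
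\end{proof}

The consequences drawn in~\cite{HM} now follow in the same way. The correspondence in
families conjectured in~\cite{EH} exists, by \cite[Theorem 7.9]{H2}. For each
$w\in W_F$, the function $\rho\mapsto\tr\rho(w)$ lies in the integral Bernstein
center, since $\tr\rho_\nu(w)$ is invariant for every $\nu$. In
addition,~\eqref{eq:basis} gives:

\begin{cor}
Over $\OO$, the ring $Z_\nu$ is the tensor product over $\tau$ of the rings
$\bigoplus_\lambda\HL_\lambda[C_\lambda]$ formed with $(q,m)=(q_\tau,n_\tau)$.
\end{cor}

\begin{thebibliography}{JPSS2}
\bibitem[BD]{BD} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par
P.~Deligne), Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann,
1984.
\bibitem[BZ]{BZ} J.~Bernstein and A.~Zelevinsky, \emph{Induced representations of
reductive $p$-adic groups I}, Ann. Sci. \'ENS 10 (1977).
\bibitem[BK]{BK} C.~Bonnaf\'e and R.~Kessar, \emph{On the endomorphism algebras of
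modular Gelfand--Graev representations}, J. Algebra 320 (2008).
\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, \emph{Generalized Whittaker models and
the Bernstein center}, Amer. J. Math. 125 (2003).
\bibitem[EH]{EH} M.~Emerton and D.~Helm, \emph{The local Langlands correspondence for
$\GL_n$ in families}, Ann. Sci. \'ENS 47 (2014).
\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local
Langlands correspondence}, arXiv:2102.13459.
\bibitem[GK]{GK} I.~Gelfand and D.~Kazhdan, \emph{Representations of the group
$\GL(n,K)$ where $K$ is a local field}, Lie groups and their representations,
Halsted, 1975.
\bibitem[GiK]{GiK} J.~Girsch and R.~Kurinczuk, \emph{Langlands--Shahidi gamma factors
and local transfer in families}, arXiv:2610.31615.
\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Studies 151, 2001.
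\bibitem[H1]{H1} D.~Helm, \emph{The Bernstein center of the category of smooth
$W(k)[\GL_n(F)]$-modules}, Forum Math. Sigma 4 (2016).
\bibitem[H2]{H2} D.~Helm, \emph{Whittaker models and the integral Bernstein center
for $\GL_n$}, Duke Math. J. 165 (2016). Numbered as cited in~\cite{HM}.
\bibitem[H3]{H3} D.~Helm, \emph{Curtis homomorphisms and the integral Bernstein center
for $\GL_n$}, Algebra Number Theory 14 (2020); arXiv:1605.00487. Numbered as cited
in~\cite{HM}.
\bibitem[HM]{HM} D.~Helm and G.~Moss, \emph{Converse theorems and the local Langlands
correspondence in families}, Invent. Math. 214 (2018); arXiv:1610.03277.
\bibitem[HM2]{HMg} D.~Helm and G.~Moss, \emph{Deligne--Langlands gamma factors in
families}, arXiv:1510.08743.
\bibitem[He1]{He1} G.~Henniart, \emph{Caract\'erisation de la correspondance de
Langlands locale par les facteurs $\epsilon$ de paires}, Invent. Math. 113 (1993).
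\bibitem[He2]{He2} G.~Henniart, \emph{Une preuve simple des conjectures de Langlands
pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000).
\bibitem[He3]{He3} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour
$\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001).
\bibitem[JPSS1]{JPSS1} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika,
\emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981).
\bibitem[JPSS2]{JPSS2} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika,
\emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).
\bibitem[LS]{LS} T.-J.~Li and J.~Shotton, \emph{On endomorphism algebras of
Gelfand--Graev representations II}, Bull. London Math. Soc. 55 (2023).
\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford, 1995.
\bibitem[MR]{MR} B.~Mazur and L.~Roberts, \emph{Local Euler characteristics}, Invent.
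Math. 9 (1970).
\bibitem[Mo]{Mo} G.~Moss, \emph{Gamma factors of pairs and a local converse theorem in
families}, IMRN (2016).
\bibitem[Sh]{Sh} J.~Shotton, \emph{Generic local deformation rings when $l\ne p$},
Compos. Math. 158 (2022).
\bibitem[Ta]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math.
33, part 2 (1979).
\bibitem[Vi]{Vi} M.-F.~Vign\'eras, \emph{Correspondance de Langlands semi-simple pour
$\GL(n,F)$ modulo $\ell\ne p$}, Invent. Math. 144 (2001).
\bibitem[Ya]{Ya} S.~Yasuda, \emph{Local constants in torsion rings}, J. Math. Sci.
Univ. Tokyo 16 (2009).
\end{thebibliography}
\end{document}
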